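# Existence of the Pairing Transition in the One-Dimensional Truncated Bosonic Hubbard Model and Its Spin-1 Analog

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the bosonic Hubbard chain with at most two particles per site undergoes a pairing transition at every non-integer filling. For all $U\ge0$ the one-particle gap at such fillings is at most $8\pi^2t/L$, and the one-body density matrix has a divergent first moment. For $U<-12.44\,t$ the gap is at least $|U|-12.44\,t$ at every filling, the density matrix decays exponentially, and the flux period is halved. At unit filling we find the exact strong-attraction form of the gap, $|U|-8t+12(\pi\ln2)^{2/3}t\,(t/|U|)^{2/3}+\dots$. Its non-analytic term is due to self-trapping of the unpaired boson. Gap bounds of both kinds are also obtained for the anisotropic spin-1 chain.

## I. Introduction

The bosonic Hubbard Hamiltonian
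$$H=T+\frac U2\sum_{i=1}^Ln_i(n_i-1),\qquad T=-t\sum_{i=1}^L(a_i^\dagger a_{i+1}+\text{H.c.}),\tag{1.1}$$
[$t>0$, and the $L\ge3$ sites form a ring] is the standard model of the competition between superfluid and Mott insulator [1]. Its truncated version, $n_i\le2$, is stable under attraction and can be realized through three-body loss [2].

Kashurnikov, Krasavin and Svistunov [3] simulated the truncated chain. At unit filling they reported a Mott transition at $U/t=0.50\pm0.05$ and a transition from a one-particle to a two-particle superfluid at $U/t\approx-6$. They expected the latter at other fillings too. Field-theoretic and numerical work has since refined the picture [4–6]; Ref. [5] puts the pairing point at $t/|U|=0.190$.

To our knowledge the pairing transition has not been proved to exist. The Mott phase at large $U$ is under rigorous control [7]. For the gapless side, the twist argument [8] gives a low-lying state with the *same* particle number, which does not exclude an insulator with broken translation symmetry.

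Let $E(N)$ and $E'(N)$ be the two lowest levels with $N$ bosons, $0<N<2L$. As in Ref. [3], the one-particle gap is $\Delta(N)=E(N+1)+E(N-1)-2E(N)$. Let $G(r)=\langle a_i^\dagger a_{i+r}\rangle$, $1\le r\le L/2$, be the ground-state density matrix. Constants $C$ do not depend on $L$ or $N$.

Our primary result concerns all $U\ge0$:
$$0\le\Delta(N)\le2[E'(N)-E(N)],\tag{1.2}$$
$$\Delta(N)\le8\pi^2t/L\quad\text{if }N\ne L,\tag{1.3}$$
$$\sum_{r\le L/2}rG(r)\to\infty\quad\text{if }L\to\infty,\ N/L\to\rho\notin\{0,1,2\}.\tag{1.4}$$
In contrast, let $U_*=4t/\arctan\frac13<12.44\,t$. For $U<-U_*$ and every even $N$,
$$\Delta(N)\ge|U|-U_*,\qquad G(r)\le C\,(U_*/|U|)^r.\tag{1.5}$$
Thus at every non-integer filling both the gap and the correlations show a transition in the interval $[-U_*,0]$.

Our second result concerns unit filling. Let $L\to\infty$ through even values, taking either the upper or the lower limit. Then, as $U\to-\infty$,
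$$\Delta=|U|-8t+\left[12(\pi\ln2)^{2/3}+o(1)\right]t\,(t/|U|)^{2/3}.\tag{1.6}$$
The gap measured in Ref. [3] therefore has no strong-coupling expansion in integer powers of $t/U$.

Equations (1.2)–(1.4) rest on the Lorentzian polynomials of Brändén and Huh [9]. The closest work we know derives field-induced gaps from Lee–Yang zero-freeness [10]. Truncation destroys that property, since it turns $(1+x)^3$ into $1+3x+3x^2$, which has non-real zeros. It does preserve the Lorentzian property.

Equation (1.5) uses the worldline method of Aizenman *et al.* [11] and Grover [12]. Grover obtained gaps, decay of correlations and flux bounds for the fermionic Hubbard model. His random-walk count would give the threshold $16t$ here, and we improve it by using self-avoidance.

We do not prove superfluidity at exactly unit filling, for either particles or pairs. Nor do we sharpen the numerical estimates of the critical points.

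## II. Repulsive Regime

A homogeneous polynomial with non-negative coefficients is *Lorentzian* if it satisfies two conditions.

- Its support is M-convex. That is, for $\alpha,\alpha'$ in the support with $\alpha_p>\alpha'_p$, there is $q$ with $\alpha_q<\alpha'_q$ such that the *exchange* $\alpha-e_p+e_q$ is in the support.
- Each partial derivative that is a quadratic form has at most one positive eigenvalue.

We use the following results of Ref. [9], Secs. 2 and 3.

(a) The class contains the non-negative linear forms. It is closed under limits, products, non-negative linear substitutions, derivatives in non-negative directions, and polarization. For a variable of degree at most two, polarization means $x^2\to xx'$, $x\to(x+x')/2$.

(b) A homogeneous linear operator on polynomials of degree at most $\kappa_i$ in $x_i$ preserves the class if its *symbol*, the image of $\prod_i(x_i+u_i)^{\kappa_i}$, is Lorentzian.

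(c) $\sum_k\binom\kappa k\gamma_kx^ku^{\kappa-k}$ is Lorentzian if the sequence $\gamma_k\ge0$ is log-concave without internal zeros.

We also need an elementary inequality. Suppose the symmetric matrix $\begin{pmatrix}A&B\\B^T&D\end{pmatrix}$ has non-negative entries and at most one positive eigenvalue. Then the two largest singular values of $B$ obey
$$\sigma_2(B)^2\le\|A\|\,\|D\|\le\sigma_1(B)^2.\tag{2.1}$$
Indeed, the rescaling $A\to sA$, $D\to D/s$ preserves the signature. By Weyl's inequality the second eigenvalue is then at least $\sigma_2(B)-\max(s\|A\|,\|D\|/s)$, and optimizing over $s$ gives the left bound. For the right bound, compress the matrix to the Perron vectors of $A$ and $D$. The resulting $2\times2$ determinant cannot be positive.

*Imaginary-time evolution.* Represent $a_i^\dagger$ by $x_i$ and $a_i$ by $\partial_i$, so that $\langle x^n,f\rangle=\partial^nf(0)$. Untruncated hopping for a time $\tau$ is the substitution $x\to e^{\tau t\mathbb A}x$, where $\mathbb A$ is the adjacency matrix. Interaction and truncation multiply $x_i^k$ by
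$$(\gamma_0,\gamma_1,\gamma_2,\gamma_3,\dots)=(1,1,e^{-\tau U},0,\dots),$$
which is log-concave for $U\ge0$. By (a)–(c), both steps preserve the Lorentzian class. On the truncated space their product is $1-\tau H+O(\tau^2)$. Hence $e^{-\beta H}$ preserves the class, also when the polynomial contains spectator variables.

*The gap.* By the Perron–Frobenius theorem, the ground state in each particle-number sector is unique and strictly positive. Let $\varphi$ and $\varphi'$ be real eigenvectors for $E(N)$ and $E'(N)$. The ratio $\varphi'/\varphi$ is not constant. It therefore differs on two configurations $m+e_i$ and $m+e_j$ related by one hop.

Form the Lorentzian polynomial
$$\partial^m\,e^{-\beta H}\,x^m(x_i+y_i)(x_j+y_j),$$
where $H$ acts on the $x$ variables, and set $x_k=0$ for $k\ne i,j$. This is a quadratic form in $(x_i,x_j;y_i,y_j)$. Its blocks $A$, $B$ and $D$ consist of matrix elements of $e^{-\beta H}$ with $N+1$, $N$ and $N-1$ particles, respectively. Positivity of the ground states gives, as $\beta\to\infty$,
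$$\|A\|\asymp e^{-\beta E(N+1)},\qquad\sigma_1(B)\asymp e^{-\beta E(N)},\qquad\|D\|\asymp e^{-\beta E(N-1)}.$$

Up to a swap of columns, $B$ is the matrix of $e^{-\beta H}$ between $x^{m+e_i}$ and $x^{m+e_j}$. By the Cauchy–Binet formula, $|\det B|$ is a sum of non-negative terms, one for each pair of eigenstates. The pair $\varphi,\varphi'$ contributes a positive multiple of $e^{-\beta[E(N)+E'(N)]}$. Thus $\sigma_2(B)\ge c\,e^{-\beta E'(N)}$ with $c>0$, and (2.1) yields both halves of (1.2).

For $N\ne L$, the twisted state $\exp(2\pi i\sum_jjn_j/L)\varphi$ has non-zero momentum and is orthogonal to $\varphi$ [8]. Its excess energy is $[1-\cos(2\pi/L)]\langle-T\rangle$. Each bond term of $T$ has norm $2t$, so this is at most $4\pi^2t/L$. Equation (1.3) follows.

The proof of (1.2) works on any connected graph, with any cap on the occupation or with none. For the full model $\langle-T\rangle\le2tN$, so $\Delta(N)\le8\pi^2tN/L^2$ whenever $N/L$ is not an integer. Neither chain has a fractional Mott plateau at any $U\ge0$.

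*The density matrix.* Let $\Gamma_X(n',n)\ge0$ be the ground-state reduced density matrix on a set of sites $X$. We claim that
$$Q_X=\sum_{n,n'}\Gamma_X(n',n)\prod_{i\in X}\binom2{n'_i}\sqrt{\frac{n'_i!}{n_i!}}\;y_i^{n_i}u_i^{2-n'_i}\tag{2.2}$$
is Lorentzian. First, $\varphi(x)$ is Lorentzian, being a normalized limit of $e^{-\beta H}x^n$. Rename $x_i$ as $y_i$ for $i\in X$, multiply by $\prod_{i\in X}(x_i+u_i)^2$, and apply $e^{-\beta H}$. Then set all $x_i=s$ and take the coefficient of $s^N$. Each operation preserves the class. As $\beta\to\infty$, the evolution and evaluation become proportional to the scalar product with $\varphi$, which gives (2.2).

Take $X=\{i,j\}$. At each of the two sites, polarize $y$ and $u$, apply $\partial_{y'}+\partial_{u'}$, and set $y'=u'=0$. This lowers the degree at the site by one and sends $\binom2ny^nu^{2-n}$ to $\frac n2y+(1-\frac n2)u$.

The result is a Lorentzian quadratic form in $(y_i,u_i;y_j,u_j)$. Its block $B$ has $\sigma_1(B)\le1$ and $\det B=\frac14\mathrm{Cov}(n_i,n_j)$. The blocks $A$ and $D$ contain only elements of $\Gamma_X$ that move one particle between $i$ and $j$, and each such element is at most $G(|i-j|)$. By (2.1),
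$$|\mathrm{Cov}(n_i,n_j)|\le C\,G(|i-j|).\tag{2.3}$$

Suppose now that $\sum_rrG(r)$ stays bounded along a sequence with $N/L\to\rho$. Since $N$ is fixed, the variance of the particle number in an interval $I$ is $-\sum_{i\in I,j\notin I}\mathrm{Cov}(n_i,n_j)$. By (2.3) it is bounded uniformly in $I$ and $L$. Pass to a subsequence on which all $\Gamma_X$ converge. The occupation numbers then form a stationary process with density $\rho$ and bounded interval variances, and $G(r)\to0$.

This process is mixing. To see it, let $X$ consist of two finite blocks, and let $Q$ be any limit point of $Q_X$ as their separation grows. Then $Q$ is Lorentzian and contains a term with $n=n'$. Starting from that term, an exchange between variables of different blocks gives a one-particle transfer, whose coefficient vanishes in the limit.

On an M-convex set, a local extremum of a linear function is a global one [13]. So the degree of $Q$ in the variables of either block is constant, and all exchanges stay inside a block. The support is therefore a product of two sets, each connected by exchanges.

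Now differentiate $Q$ down to degree one in each block. Then $A=D=0$, and (2.1) gives $\operatorname{rank}B\le1$. Hence the ratio of two coefficients related by an exchange in one block is unaffected by an exchange in the other. It follows that $Q$ factorizes, so the blocks are asymptotically independent.

We finish with the argument of Aizenman, Goldstein and Lebowitz [14]. Bounded variances imply $n_0-\rho=g\circ\mathsf S-g$, where $\mathsf S$ is the shift and $g$ is square integrable. Then $e^{2\pi ig}$ is an eigenfunction of $\mathsf S$ with eigenvalue $e^{-2\pi i\rho}$. For a mixing process this forces $\rho$ to be an integer, which proves (1.4).

## III. Attractive Regime

Put $\varepsilon=|U|/2$, and let $P_i$ project on $n_i=1$. We call such a site a *single*. For $U<0$,
$$\mathcal H=H-\tfrac12UN=T+\varepsilon\sum_iP_i,$$
with ground-state energy $F(N)=E(N)-UN/2$.

Expand $e^{-\beta\mathcal H}$ in powers of $T$. All histories have non-negative weight. A hop changes the parity of both its sites, so the singles trace out disjoint self-avoiding lines in space-time. These consist of vertical *segments* and horizontal *links*, one link for each hop. A link is *straight* if the line keeps its time direction, and is a *turn* otherwise.

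Following Refs. [11,12], fix one line and sum over all histories containing it. The sum is a time-ordered product of operators. While the line occupies the set of sites $S$, the evolution is generated by $\mathcal H_S$. This operator is $\varepsilon|S|$ plus the Hamiltonian of the other sites, with all bonds touching $S$ deleted.

A straight link swaps a single with an empty site (amplitude $t$) or with a pair (amplitude $2t$). A turn is $\sqrt2\,t\,|11\rangle(\langle02|+\langle20|)$ or its adjoint. Both kinds of link have norm $2t$.

Refill $S$ with a fixed configuration of pairs and empty sites. The deleted bonds have zero expectation in the resulting trial state. Hence, in the $N$-particle sector,
$$\mathcal H_S\ge\varepsilon|S|+\begin{cases}F(N\pm1),&|S|\text{ odd, either sign},\\F(N),&|S|\text{ even}.\end{cases}\tag{3.1}$$

*Counting lines.* Give a segment of length $s$ the weight $e^{-\varepsilon s}ds$ and a turn the weight $w_0$. Give a straight link the weight $w_\sigma$, where $\sigma=\pm$ is the time direction of travel. Define $\theta\in(0,\pi/2)$ and $\varepsilon_0$ by
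$$\Big(\cot\theta-\frac{2w_+}{w_0}\Big)\Big(\cot\theta-\frac{2w_-}{w_0}\Big)=1,\qquad\varepsilon_0=\frac{w_0}\theta,\tag{3.2}$$
with both brackets positive. Let $W_k$ be the total weight of the pieces of line that start at a given point and consist of $k$ segments, each followed by a link. We claim that
$$W_k\le C(\varepsilon_0/\varepsilon)^k.\tag{3.3}$$

Call a segment *returning* (r) if its two links lead to the same neighbor, and *passing* (p) otherwise. The first step and these labels determine all sites visited. Of two segments meeting at a turn, the shorter must be passing, since otherwise its other link would hit the longer one.

We keep only this restriction. In the variable $v=e^{-\varepsilon s}$, the weights are then bounded by iterating the positive operator
$$(\mathcal Tf)^{\rm p}_\sigma(v)=\frac{w_\sigma}\varepsilon\int_0^1(f_\sigma^{\rm p}+f_\sigma^{\rm r})+\frac{w_0}\varepsilon\Big[\int_0^1f^{\rm p}_{-\sigma}+\int_0^vf^{\rm r}_{-\sigma}\Big],$$
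$$(\mathcal Tf)^{\rm r}_\sigma(v)=\frac{w_\sigma}\varepsilon\int_0^1(f_\sigma^{\rm p}+f_\sigma^{\rm r})+\frac{w_0}\varepsilon\int_v^1f^{\rm p}_{-\sigma}.$$
By (3.2) we can choose $c_\pm>0$ with $c_{-\sigma}/c_\sigma=\cot\theta-2w_\sigma/w_0$. Put
$$f^{\rm p}_\sigma=c_\sigma\cos\theta v+c_{-\sigma}\sin\theta v,\qquad f^{\rm r}_\sigma=c_\sigma\cos\theta v-c_{-\sigma}\sin\theta v.$$
Then $\mathcal Tf=(\varepsilon_0/\varepsilon)f$. Indeed, the derivatives of the two sides agree, their r components agree at $v=1$, and on each side the p and r components coincide at $v=0$. All four functions are strictly positive on $[0,1]$, so (3.3) follows.

In the present case $w_\pm=w_0=2t$. Thus $\cot\theta=3$ and $2\varepsilon_0=U_*$.

*The pairing gap.* Let $N$ be odd, $\varepsilon_0<\varepsilon'<\varepsilon$, and let $\Omega$ be the sum of all $N$-particle configuration states. The number of singles is odd. So every history in $\langle\Omega|e^{-\beta\mathcal H}|\Omega\rangle$ contains a line from time $0$ to time $\beta$.

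Such a line has odd $|S|$ at all times and total length at least $\beta$. Its last segment is fixed by the preceding ones. Using (3.1), and then (3.3) with $\varepsilon'$ in place of $\varepsilon$, we get
$$\langle\Omega|e^{-\beta\mathcal H}|\Omega\rangle\le CL\|\Omega\|^2e^{-\beta[F(N\pm1)+\varepsilon-\varepsilon']}.$$
Letting $\beta\to\infty$ and then $\varepsilon'\to\varepsilon_0$ gives
$$F(N)\ge F(N\pm1)+\varepsilon-\varepsilon_0\qquad(N\text{ odd}).\tag{3.4}$$
This proves the gap bound in (1.5). The same proof applies to any union of open chains.

For even $N$ it follows that
$$\mathcal H_S\ge\varepsilon|S|+F(N)\quad\text{for every }S.\tag{3.5}$$
Only odd $|S|$ needs checking. The other sites then hold an odd number of particles, and by (3.4) removing one lowers their ground-state energy. We then refill $S$ with $(|S|+1)/2$ pairs.

*The density matrix.* Expand $\langle\varphi|e^{-\beta\mathcal H}a_i^\dagger a_{i+r}e^{-\beta\mathcal H}|\varphi\rangle=e^{-2\beta F(N)}G(r)$. The inserted operator has norm $2$ and creates line ends at $i$ and $i+r$.

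The line from $i$ either reaches a time boundary or ends at $i+r$. By (3.3) and (3.5), the first possibility contributes nothing to $G$ as $\beta\to\infty$. The second needs at least $r$ links and contributes at most $C\sum_{k\ge r}(\varepsilon_0/\varepsilon)^k$. This completes the proof of (1.5).

The two-particle gap, understood as the jump in slope of the limiting energy density, vanishes at all but countably many fillings because that density is convex. At those fillings the pairs are gapless while single particles are gapped.

*The Mott gap.* The same count applies for $U>0$, where $H-U(N-L)/2=T+\varepsilon\sum_i(1-P_i)$. Lines now consist of doubly occupied sites, traversed forward in time, and empty sites, traversed backward. The weights are $w_+=2t$, $w_-=t$ and $w_0=\sqrt2\,t$, so $\cot\theta=(3\sqrt2+\sqrt6)/2$.

For $N=L\pm1$ some line carries the charge $\pm1$ through every time slice. Refilling it with singles leaves $L$ particles. The proof of (3.4) then gives $\Delta(L)\ge U-9.74\,t$ for $U>9.74\,t$. At unit filling a one-particle superfluid is therefore confined to $-12.44<U/t<9.74$.

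## IV. Limit of Strong Attraction

A single hops twice as fast through pairs as through empty sites. It therefore gathers a fully occupied bubble around itself, much as a hole does in the Nagaoka polaron [15]. We now prove that this determines the gap at unit filling.

Put $J=4t^2/|U|$ and $\ell=(|U|/t)^{1/3}$, so that $J\ell=4t/\ell^2$. We shall show that
$$F(L\pm1)-F(L)=\varepsilon-4t+\min_{n>0}\Big(\frac{2\pi^2t}{n^2}+Jn\ln2\Big)+o(J\ell).\tag{4.1}$$
The minimum is reached for a bubble of $n=(\pi^2/\ln2)^{1/3}\ell$ pairs and equals $6(\pi\ln2)^{2/3}t/\ell^2$. This gives (1.6).

Throughout, $L\to\infty$ first and $U\to-\infty$ next. Auxiliary constants are sent to their limits afterwards, first $\eta\to0$ and then $M\to\infty$. Errors $O(J)$ are negligible.

Let $h_R=-\sum_{k=1}^{R-1}\Pi_k$ act on $R$ sites without singles, where $\Pi_k$ projects bond $k$ on $(|02\rangle+|20\rangle)/\sqrt2$. Up to a sublattice rotation and a constant, this is the Heisenberg antiferromagnet. We use its known properties [16]. The lowest energy with $\nu R$ pairs is $Re(\nu)+o(R)$, uniformly in $\nu$. The function $e$ is convex, with $e(\frac12)=-\ln2$ and $e'(\frac12)=0$.

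*1. Short windows.* Consider an open window of $R=O(\ell)$ sites with an even particle number, and eliminate the states containing singles by a Schur complement. The coupling to these states has squared norm at most $4t^2R$. The hopping and the lowest eigenvalue are both $O(tR)\ll\varepsilon$.

Replacing the resolvent by the inverse on-site energy therefore makes an error $O(t^3R^2/\varepsilon^2)=o(J)$. Different bonds create orthogonal states, so what remains is $Jh_R$.

Halving the on-site energy of the two end sites changes the result by $O(J)$. An extra term of norm $O(t)$ that neither creates nor destroys singles is simply added to $Jh_R$, with the same error bound.

*2. Cutting.* A bond term $T_b$ touching site $i$ changes the value of $P_i$. Hence, in any state,
$$|\langle T_b\rangle|\le4t\langle P_i\rangle^{1/2}\le\tfrac12\varepsilon\langle P_i\rangle+4J.\tag{4.2}$$
Every ground state on the ring is translation invariant, and $F(N')\le\varepsilon$ for all $N'$. So (4.2) gives $\langle P_i\rangle=O(t^2/\varepsilon^2)$ and $\langle T_b\rangle=O(J)$. In particular, a window $W$ of $O(\ell)$ sites contains an even number $N_W$ of particles with probability $1-o(1)$.

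Deleting the two bonds joining $W$ to the outside raises the mean energy by $O(J)$. Every sector of the cut system has energy at least $F(N')$, since the deleted bonds have zero expectation in it. Thus any set of values of $N_W$ with probability at least $\eta$ contains a value for which
$$F(N')\le F_{\rm out}(N'-N_W)+F_W(N_W)\le F(N')+O(J/\eta).\tag{4.3}$$
The left inequality holds for every $N_W$.

*3. Dependence on particle number.* Let $N'<N''$ have equal parity and lie within $M\ell$ of $L$. Take a window of $R=\lceil M\ell/\eta\rceil$ sites. By Markov's inequality, with probability at least $\eta$ the number $N_W$ is even and $N_W/2R\le\frac12+\eta$.

Apply (4.3) and add $(N''-N')/2\le\eta R$ pairs to the window. By step 1,
$$F(N'')\le F(N')+JM\ell\,e'(\tfrac12+2\eta)+o(J\ell),$$
where $e'$ is the right derivative, which tends to zero with $\eta$. Removing pairs works in the same way. Up to $o(J\ell)$, therefore, $F$ takes only two values in this range, $F_{\rm even}$ and $F_{\rm odd}$.

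*4. Upper bound.* Apply (4.3) with $N'=L$ to a window of $n+1=O(\ell)$ sites and an even $N_W$. By step 1, $F_{\rm out}\le F_{\rm even}+Jn\ln2+o(J\ell)$.

Put $n$ pairs and one single in the window. Its lowest energy is exactly $\varepsilon-4t\cos[\pi/(n+2)]$. The total particle number is odd and within $O(\ell)$ of $L$, so step 3 gives the upper bound in (4.1).

*5. Reduction to a marked single.* Let $N=L\pm1$, and consider states with one single marked, at position $x$. Let $K$ be the self-adjoint operator $\bigoplus_x\mathcal H_{\{x\}}$ minus the straight-link hopping of the marked single. Put $\kappa=\min\{\inf\operatorname{spec}K,\ F(L)+\varepsilon\}$. We claim that
$$F(L\pm1)\ge\kappa-O(J).\tag{4.4}$$

Return to the line from time $0$ to time $\beta$ in Sec. III. On intervals where $|S|=1$, summing over its links gives $e^{-sK}$. Call a maximal interval with $|S|\ge3$ a *knot*. The part of the line inside a knot is connected and has $k\ge2$ links.

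By (3.1), the operator of a knot of duration $s$, multiplied by $e^{\kappa s}$, has norm at most
$$(2t)^ke^{-\varepsilon\int(|S|-1)d\tau}\le(2t)^ke^{-\frac23\varepsilon\int|S|\,d\tau}.$$
Given its starting time and entry site, a knot is fixed by $k$ spatial directions and by the directions and lengths of its $k-1$ inner segments. Its total weight is thus at most $\sum_{k\ge2}(4t)^k(3/\varepsilon)^{k-1}=O(J)$.

This bound is a convolution kernel in $x$, so it also bounds the operator norm on the marked space. Summing over the number and starting times of the knots gives
$$\langle\Omega|e^{-\beta\mathcal H}|\Omega\rangle\le L\|\Omega\|^2e^{-\beta\kappa}\sum_m\frac{(CJ\beta)^m}{m!},$$
and (4.4) follows.

*6. Lower bound.* Choose a smooth partition $\sum_a\chi_a(x)^2=1$, with each $\chi_a$ supported in the interior of a window of $R+1$ sites, $R\simeq M\ell$. Then $\|K-\sum_a\chi_aK\chi_a\|=O(t/R^2)=O(J\ell/M^2)$. So we may confine $x$ to one window.

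Delete the two outer bonds using (4.2). This costs $O(J)$ and halves the on-site energy at the ends of the window.

Suppose the window contains an odd number of unmarked singles. Its energy is then at least $\frac32\varepsilon-O(tR)$. The outside has an odd particle number, and (3.4), followed by refilling the window with pairs, gives $F_{\rm out}\ge F(L)$. These sectors lie above $F(L)+\varepsilon$ and can be ignored.

In the remaining sectors the outside number is even. Filling the window to unit density and using steps 1–3 gives
$$F_{\rm out}\ge F_{\rm even}+JR\ln2-o(J\ell).\tag{4.5}$$

Number the $R$ unmarked sites of the window consecutively, and label the position of the marked single by $0,\dots,R$. Its hopping does not change the sequence of unmarked occupations. By step 1, the window energy is at least $\varepsilon+\inf\operatorname{spec}(Y+Jh_R)-O(J)$, where
$$Y=-\sum_{k=1}^Rt_k\big(|k\rangle\langle k-1|+\text{H.c.}\big).$$
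Here $t_k=2t$ for a pair and $t_k=t$ for an empty site. We have restored the term $-J\Pi$ on the bond interrupted by the single, which only lowers the energy.

In the quadratic form of $4t+Y$, a pair contributes $2t|\psi_k-\psi_{k-1}|^2$. An empty site contributes at least $t(|\psi_{k-1}|^2+|\psi_k|^2)$, and each end of the window contributes $2t|\psi|^2$.

An end term $t|\psi|^2$ equals the energy of two extra links along which $\psi$ falls linearly to zero. Each run of pairs can thus be compared with a Dirichlet chain having four more links. If the longest run has $n$ pairs, then
$$4t+Y\ge8t\sin^2\frac{\pi}{2(n+4)}.$$

Divide the $R$ sites into blocks of length $g\simeq\eta\ell$, choosing $R$ to be a multiple of $g$. Delete the terms of $h_R$ between blocks, at a cost $O(JM/\eta)$. The number $m$ of completely filled blocks is now conserved, and $n\le(m+2)g$. A filled block has energy zero, and any other block has energy at least $-Jg\ln2-o(Jg)$. Hence
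$$Y+Jh_R\ge-4t-JR\ln2+\min_{m\ge0}\Big[\frac{2\pi^2t}{(m+2)^2g^2}+Jmg\ln2\Big]-o(J\ell).$$
The minimum here is at least the minimum in (4.1), less $2Jg\ln2=O(\eta J\ell)$. Adding (4.5) and using (4.4) completes the proof of (4.1).

## V. Response to Gauge Phase

In Ref. [3] the paired phase was also recognized by the halved period of the energy as a function of the total gauge phase $\Phi$. For $U<-U_*$, even $N$ and every $\Phi$, we prove
$$|E(N,\Phi+\pi)-E(N,\Phi)|\le CtL\,(U_*/|U|)^L.\tag{5.1}$$

Put the whole phase on one bond. Adding $\pi$ multiplies each history in $\operatorname{Tr}e^{-\beta\mathcal H(\Phi)}$ by $\prod_\gamma(1-2\chi_\gamma)$. Here $\chi_\gamma=1$ if the closed line $\gamma$ crosses that bond an odd number of times, and $\chi_\gamma=0$ otherwise. A line with $\chi_\gamma=1$ winds around the ring and has at least $L$ links. By (3.3), such lines have total weight at most $CtL\beta(\varepsilon_0/\varepsilon)^L$.

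Expand the product into a sum over sets of selected lines, and sum over the rest of each history as in Sec. III. Inequality (3.5) holds with $F(N,\Phi)$, because a non-empty $S$ opens the ring and the phase can be gauged away. Taking norms, and then dropping the mutual avoidance of the selected lines, gives
$$\operatorname{Tr}e^{-\beta\mathcal H(\Phi+\pi)}\le3^Le^{-\beta F(N,\Phi)}\exp\!\big[2CtL\beta(\varepsilon_0/\varepsilon)^L\big].$$
Letting $\beta\to\infty$, and repeating the argument with $\Phi$ and $\Phi+\pi$ interchanged, proves (5.1).

## VI. Spin-1 Chain with Single-Ion Anisotropy

The spin analog considered in Ref. [3] is
$$H=\sum_i\Big[-\frac t2(S_i^+S_{i+1}^-+\text{H.c.})+VS_i^zS_{i+1}^z+U(S_i^z)^2\Big].\tag{6.1}$$
We set $n_i=S_i^z+1$ and label the sectors by $S^z=N-L$.

First let $U\ge0$ and $|V|\le t$. Polarization represents each spin by two spins $\frac12$, and each bond of (6.1) by four spin-$\frac12$ bonds. The evolution of one such bond for a time $\tau$ has the symbol
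$$p\,(x_1x_2+u_1u_2)+q\,(x_1u_2+x_2u_1)+r\,(x_1u_1+x_2u_2),$$
where $p=e^{-\tau V/4}$ and $q\pm r=e^{\tau V/4\pm\tau t/2}$.

The eigenvalues of its Hessian are $p+q+r$, $p-q-r$, $q-p-r$ and $r-p-q$. Only the first is positive when $|V|\le t$, which is the familiar Lee–Yang range [17]. The on-site multiplier $e^{-\tau U(n-1)^2}$ is log-concave. So $e^{-\beta H}$ preserves the Lorentzian class, and (1.2) holds.

The hopping term of a bond has norm $\sqrt2\,t$, and the twist argument gives
$$0\le\Delta(S^z)\le4\sqrt2\,\pi^2t/L\qquad(0<|S^z|<L).\tag{6.2}$$
These chains, which include the spin-1 Heisenberg antiferromagnet, have no fractional magnetization plateau.

Now let $U<0$ and let $L$ be even. The sites with $S_i^z=0$ play the part of singles, with $\varepsilon=|U|$. Refilling a set $S$ costs at most an extra $2|V||S|$. The link norms are $w_\pm=t$ and $w_0=\sqrt2\,t$, so (3.2) gives $\theta=\pi/8$. For odd $S^z$, the proof of (3.4) yields
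$$E(S^z)-E(S^z\pm1)\ge|U|-2|V|-\frac{8\sqrt2}\pi\,t,\tag{6.3}$$
whenever the right side is positive. Together, (6.2) and (6.3) establish a pairing transition for $|V|\le t$ at every magnetization strictly between zero and saturation.

At $V=-0.05t$, the value simulated in Ref. [3], Eq. (6.3) applies for $U<-3.71t$, while the numerical transition lies near $-2.0t$. In this range the levels $S^z=\pm1$ lie above both $S^z=0$ and $S^z=\pm2$ by an amount that stays positive as $L\to\infty$. This is the level ordering that separates the spin-$\frac12$-like XY phase from the ordinary one [18]. The closing of the $S^z=\pm2$ gap at zero magnetization remains unproved.
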